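\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{A short proof of the spectral radius condition\\ for edge-disjoint spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau(G)$ be the largest number of pairwise edge-disjoint spanning trees in a graph $G$. For graphs with minimum degree $\delta\ge 2k$ and order $n\ge 2\delta+3$, Fan, Gu and Lin found the sharp spectral radius condition for $\tau(G)\ge k$ and its unique extremal graph. We give a short proof of their theorem, assuming only the tree packing theorem and the Perron--Frobenius theorem. The main step is an inequality for two cliques joined by $r$ edges, obtained from the eigenvalue equation at one well-chosen vertex. The proof also covers $n=2\delta+2$, recovers the corresponding condition on the number of edges, and gives the conjecture of Ning, Lu and Wang on edge connectivity for every possible order.
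\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $k$ is a positive integer. We write $e(G)$ for the number of edges of a graph $G$ and $\kappa'(G)$ for its \textit{edge connectivity}. The \textit{spanning tree packing number} $\tau(G)$ is the largest size of a family of pairwise edge-disjoint spanning trees of $G$. The graphs with $\tau(G)\ge k$ were characterized by Nash-Williams~\cite{NW} and Tutte~\cite{Tutte} (Theorem~\ref{thm:packing} below).

The \textit{spectral radius} $\rho(G)$ is the largest eigenvalue of the adjacency matrix of $G$. A question of Seymour, recorded in~\cite{CW}, asks how $\tau(G)$ is related to the eigenvalues of $G$. The first answers used the second largest eigenvalue: Cioab\u{a} and Wong~\cite{CW} treated regular graphs, and Gu et al.~\cite{GLLY} and Liu et al.~\cite{LHGL} treated graphs with given minimum degree. Fan, Gu and Lin~\cite{FGL} then gave sharp conditions in terms of $e(G)$ and $\rho(G)$ when the minimum degree is at least $2k$. Later work considers smaller minimum degree (see~\cite{CaoWang} and its references) and prescribed edge connectivity~\cite{GW,WLYL}. The first result of Fan, Gu and Lin is the following.

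\begin{thm}[\cite{FGL}]\label{thm:size}
A connected graph $G$ with minimum degree $\delta\ge 2k$, order $n\ge 2\delta+2$ and at least $\binom{\delta+1}{2}+\binom{n-\delta-1}{2}+k$ edges satisfies $\tau(G)\ge k$.
\end{thm}

Let $\mathcal{G}_{n,s}^{r}$ consist of the graphs formed by two disjoint cliques $K_s$ and $K_{n-s}$ together with $r$ edges between them. Let $B_{n,s}^{r}$ be the member in which these $r$ edges have a common end in $K_s$. Every graph in $\mathcal{G}_{n,\delta+1}^{k-1}$ has $\tau<k$, so Theorem~\ref{thm:size} is sharp. The main theorem of~\cite{FGL} is its spectral counterpart, proved there for $n\ge 2\delta+3$.

\begin{thm}\label{thm:main}
Suppose that $k\ge 2$ and that $G$ is a connected graph with minimum degree $\delta\ge 2k$ and order $n\ge 2\delta+2$. If $\rho(G)\ge\rho(B_{n,\delta+1}^{k-1})$, then either $\tau(G)\ge k$ or $G\cong B_{n,\delta+1}^{k-1}$.
\end{thm}

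Our purpose is to prove Theorem~\ref{thm:main} simply. We keep the outline of~\cite{FGL}: first show that a graph with $\tau(G)<k$ and large spectral radius has a cut with fewer than $k$ edges, and then maximize the spectral radius over graphs with such a cut. In~\cite{FGL}, the first step needs a case analysis of the part sizes of a partition and two optimizations over the number of parts. Here it is a single count of nonadjacent pairs. The second step in~\cite{FGL} uses two-sided estimates of the spectral radius, edge rotations, a comparison of the Perron vectors of two graphs, and a separate argument that moves vertices between the cliques. We replace all of these by one inequality (Lemma~\ref{lem:key}) and the monotonicity of its right-hand side.

The closest work to our second step is that of Das and Mahato~\cite{DM} on the signless Laplacian. They eliminate the two cliques by a resolvent, compare the resulting matrices indexed by the cut edges, and then vary the clique orders in a scalar equation. They mention the adjacency matrix as a direction for further work. Summing the eigenvalue equations over a clique, as we do, is an elementary form of the same elimination, and both arguments use that two cut edges share at most one end. We avoid the matrix comparison by the standard device of looking at a largest Perron entry, here the largest one on the larger clique. As for the first step, counting edges of the complement is also used by Tang and Zhang~\cite{TZ} in a related packing problem.

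The same inequality settles a question on edge connectivity. Let $\mathcal{A}_n^{\kappa',\delta}$ be the class of $n$-vertex graphs with edge connectivity $\kappa'$ and minimum degree $\delta$. Having dealt with $\kappa'\le 3$, Ning, Lu and Wang posed the following.

\begin{conj}[Ning, Lu and Wang~\cite{NLW}]\label{conj}
If $4\le\kappa'<\delta$, then the spectral radius is maximized over $\mathcal{A}_n^{\kappa',\delta}$ by $B_{n,\delta+1}^{\kappa'}$.
\end{conj}

Fan, Gu and Lin~\cite{FGL} proved this for $n\ge 2\delta+4$, using a structural theorem from~\cite{NLW}. We need neither that theorem nor the restriction on $n$.

\begin{thm}\label{thm:conn}
If $1\le\kappa'<\delta$ and $\mathcal{A}_n^{\kappa',\delta}$ is nonempty, then $B_{n,\delta+1}^{\kappa'}$ is, up to isomorphism, its only member of maximum spectral radius.
\end{thm}

Section~\ref{sec:main} proves Theorems~\ref{thm:size} and~\ref{thm:main}, Section~\ref{sec:conn} proves Theorem~\ref{thm:conn}, and Section~\ref{sec:remarks} contains some remarks.

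\section{Proofs of Theorems~\ref{thm:size} and~\ref{thm:main}}\label{sec:main}

For a graph of order $n$ and minimum degree $\delta$, we put
\[
a=\delta+1,\qquad b=n-\delta-1 .
\]
As usual, $d(v)$ and $N(v)$ are the degree and the neighborhood of $v$. For a vertex set $U$, let $N_U(v)=N(v)\cap U$, let $\partial(U)$ be the set of edges with exactly one end in $U$, and for a vector $x$ let $x(U)=\sum_{u\in U}x_u$.

We use two parts of the Perron--Frobenius theorem (see \cite[Section~8.8]{GR}). A connected graph $G$ has a positive eigenvector for $\rho(G)$, its \textit{Perron vector}, and every proper subgraph of $G$ has spectral radius smaller than $\rho(G)$.

The first two lemmas are known, and we include their short proofs. The first is a form of the bound of Hong, Shu and Fang~\cite{HSF} and Nikiforov~\cite{Nik}.

\begin{lem}[\cite{HSF,Nik}]\label{lem:edges}
If $G$ is connected, with order $n$, minimum degree $\delta$ and spectral radius $\rho$, then $(\rho+1)(\rho-\delta)\le 2e(G)-n\delta$.
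\end{lem}

\begin{proof}
Let $x$ be the Perron vector with entries summing to $1$. Then $(\rho+1)x_v=x_v+x(N(v))\le 1$ for every $v$, and $\rho=\sum_v x(N(v))=\sum_v d(v)x_v$. Hence
\[
(\rho+1)(\rho-\delta)=\sum_v(d(v)-\delta)(\rho+1)x_v\le\sum_v(d(v)-\delta)=2e(G)-n\delta.\qedhere
\]
\end{proof}

\begin{lem}[see \cite{GLLY}]\label{lem:side}
In a graph with minimum degree $\delta$, every nonempty vertex set $U$ with $|\partial(U)|<\delta$ has at least $\delta+1$ vertices.
\end{lem}

\begin{proof}
If $1\le|U|\le\delta$, then $|\partial(U)|\ge|U|(\delta+1-|U|)\ge\delta$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:key}
Let $1\le r\le s\le t$ and $n=s+t$. Let $H\in\mathcal{G}_{n,s}^{r}$ and $\mu=\rho(H)+1$. Then $\mu>t$ and
\begin{equation}\label{eq:key}
\mu^2\le r\Big(1+\frac{1}{\mu-s}\Big)\Big(1+\frac{r}{\mu-t}\Big),
\end{equation}
with equality if and only if $H\cong B_{n,s}^{r}$.
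\end{lem}

\begin{proof}
Let $S$ and $T$ be the two cliques, with $|S|=s$ and $|T|=t$. Call the $r$ edges between them \textit{cross edges}, and let $c_w$ be the number of cross edges at a vertex $w$. Thus $\sum_{u\in S}c_u=r$. Since $H$ is connected and properly contains $K_t$, we have $\mu>t$. Put $\alpha=1/(\mu-s)$ and $\beta=1/(\mu-t)$, so that $0<\alpha\le\beta$. Scale the Perron vector $x$ so that its largest entry on $T$ is $x_v=1$.

For $u\in S$ we have $\mu x_u=x(S)+x(N_T(u))\le x(S)+c_u$. Summing over $S$ gives $x(S)\le\alpha r$, and so
\begin{equation}\label{eq:S}
\mu x_u\le\alpha r+c_u\qquad(u\in S).
\end{equation}
For $w\in T$ we have $\mu x_w=x(T)+x(N_S(w))$. Summing over $T$ gives $x(T)=\beta\sum_{u\in S}c_ux_u$, so the equation at $v$ reads
\[
\mu=\beta\sum_{u\in S}c_ux_u+\sum_{u\in N_S(v)}x_u .
\]
Multiply by $\mu$, insert \eqref{eq:S}, and use $\sum_{u\in N_S(v)}c_u\le r$. This yields
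\begin{equation}\label{eq:sum}
\mu^2\le\beta\sum_{u\in S}c_u(\alpha r+c_u)+\alpha rc_v+r
=\alpha\beta r^2+r+\sum_{u\in S}c_u(\beta c_u+\alpha c_v).
\end{equation}
For $u\in S$ we have $c_u\le r$, and also $c_u+c_v\le r+1$, because at most one edge contains both $u$ and $v$. Therefore
\begin{equation}\label{eq:deg}
\beta c_u+\alpha c_v=(\beta-\alpha)c_u+\alpha(c_u+c_v)\le\beta r+\alpha .
\end{equation}
Hence $\mu^2\le\alpha\beta r^2+r+r(\beta r+\alpha)=r(1+\alpha)(1+\beta r)$, which is \eqref{eq:key}.

Suppose that all cross edges have a common end $u\in S$. By the equations on $T$, the largest entries on $T$ are exactly those of the $r$ vertices of $N_T(u)$. So \eqref{eq:S} is an equality on all of $S$, and $N_S(v)=\{u\}$, $c_u=r$, $c_v=1$. Thus equality holds in \eqref{eq:sum}, in \eqref{eq:deg} for this $u$, and hence in \eqref{eq:key}.

Conversely, equality in \eqref{eq:key} forces equality in \eqref{eq:deg} for every $u\in S$ with $c_u>0$. If there is only one such vertex, then $H\cong B_{n,s}^r$. Otherwise take two of them, $u$ and $u'$. As $c_u<r$, we get $\alpha=\beta$, that is, $s=t$. Moreover $c_u+c_v=c_{u'}+c_v=r+1$, so a cross edge avoiding $v$ would have to contain both $u$ and $u'$. Hence all cross edges contain $v$, and again $H\cong B_{n,s}^r$.
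\end{proof}

\begin{lem}\label{lem:cut}
Let $G$ be a graph of order $n$ and minimum degree $\delta$ with $1\le\kappa'(G)\le r<\delta$. Then $n\ge 2\delta+2$ and $\rho(G)\le\rho(B_{n,\delta+1}^{r})$, with equality only if $G\cong B_{n,\delta+1}^{r}$.
\end{lem}

\begin{proof}
Let the two sides of a minimum edge cut have sizes $s\le t$. Lemma~\ref{lem:side} gives $a\le s\le t\le b$, so $n\ge 2\delta+2$. Add edges to $G$ to obtain a graph $H\in\mathcal{G}_{n,s}^r$. For $n/2\le y<z$, define
\[
f(z,y)=r\Big(1+\frac1{z-n+y}\Big)\Big(1+\frac r{z-y}\Big)
=r\Big(1+\frac{r-1}{z-y}+\frac{2z-n+r}{z^2-nz+y(n-y)}\Big).
\]
The first expression shows that $f$ decreases in $z$. The second shows that $f$ strictly increases in $y$, because $y(n-y)$ strictly decreases for $y\ge n/2$.

Put $\mu=\rho(H)+1$ and $\nu=\rho(B_{n,a}^r)+1>b$, and suppose that $\rho(G)\ge\rho(B_{n,a}^r)$. Then $\mu\ge\nu$. Applying Lemma~\ref{lem:key} to $H$ and to $B_{n,a}^r$, we obtain
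\[
\nu^2\le\mu^2\le f(\mu,t)\le f(\nu,t)\le f(\nu,b)=\nu^2 .
\]
So equality holds throughout. It follows that $t=b$ and, by Lemma~\ref{lem:key}, that $H\cong B_{n,a}^r$. Finally, $\rho(G)\ge\rho(H)$ forces $G=H$.
\end{proof}

We now turn to spanning trees. For a partition $\pi$ of $V(G)$ into nonempty parts, let $e_G(\pi)$ count the edges joining different parts.

\begin{thm}[Nash-Williams~\cite{NW}, Tutte~\cite{Tutte}]\label{thm:packing}
A connected graph $G$ has $k$ edge-disjoint spanning trees if and only if $e_G(\pi)\ge k(|\pi|-1)$ for every partition $\pi$ of $V(G)$.
\end{thm}

\begin{lem}\label{lem:count}
Let $G$ be a connected graph of order $n\ge 2\delta+2$, where $\delta\ge 2k$ is its minimum degree. If $\tau(G)<k$ and $e(G)\ge\binom a2+\binom b2$, then
\[
\kappa'(G)\le k-1\qquad\text{and}\qquad e(G)\le\binom a2+\binom b2+k-1 .
\]
\end{lem}

\begin{proof}
By Theorem~\ref{thm:packing}, some partition $\pi=\{V_1,\dots,V_p\}$ has $e_G(\pi)\le k(p-1)-1$. In particular $p\ge 2$. Since $\sum_i|\partial(V_i)|=2e_G(\pi)<\delta(p-1)$, two of the parts, say $V_1$ and $V_2$, have $|\partial(V_i)|<\delta$. By Lemma~\ref{lem:side}, each has at least $a$ vertices, and so $a\le|V_1|\le b$.

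The number of pairs of vertices lying in different parts is therefore at least
\[
|V_1|(n-|V_1|)+|V_2|(p-2)\ge ab+a(p-2),
\]
and at most $k(p-1)-1$ of these pairs are edges. As $\binom n2-ab=\binom a2+\binom b2$, we get
\[
e(G)\le\binom a2+\binom b2+k-1-(a-k)(p-2).
\]
Now $a-k>k$, so the hypothesis on $e(G)$ forces $p=2$. This gives the bound on $e(G)$, and $\kappa'(G)\le e_G(\pi)\le k-1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:size}]
If $\tau(G)<k$, then Lemma~\ref{lem:count} gives $e(G)\le\binom a2+\binom b2+k-1$, contrary to the hypothesis.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Suppose that $\tau(G)<k$. Since $B_{n,a}^{k-1}$ contains $K_b$, we have $\rho(G)\ge b-1\ge\delta$. By Lemma~\ref{lem:edges},
\[
2e(G)\ge n\delta+b(b-a)=a(a-1)+b(b-1).
\]
Lemma~\ref{lem:count} now gives $\kappa'(G)\le k-1$, and Lemma~\ref{lem:cut} with $r=k-1$ gives $G\cong B_{n,\delta+1}^{k-1}$.
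\end{proof}

\section{Proof of Theorem~\ref{thm:conn}}\label{sec:conn}

Lemma~\ref{lem:cut} requires only $r<\delta$, so it applies to the whole range of Conjecture~\ref{conj}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:conn}]
By Lemma~\ref{lem:cut} with $r=\kappa'$, we have $n\ge 2\delta+2$, and every graph in $\mathcal{A}_n^{\kappa',\delta}$ not isomorphic to $B=B_{n,\delta+1}^{\kappa'}$ has spectral radius smaller than $\rho(B)$. It remains to check that $B\in\mathcal{A}_n^{\kappa',\delta}$. Its minimum degree is $\delta$. The cut between its two cliques has $\kappa'$ edges. Every other cut splits a clique of order at least $\delta+1$, and so has at least $\delta>\kappa'$ edges.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The hypothesis $\delta\ge 2k$ is used in Lemma~\ref{lem:count} to reduce tree packing to edge connectivity. For $k\le\delta<2k$ the extremal graphs have a different shape; see~\cite{CaoWang}.

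Inequality \eqref{eq:deg} explains the position of the star in $B_{n,\delta+1}^{r}$. Cross degrees in the smaller clique carry the larger weight $\beta$, so it is best to concentrate the cross edges there. For the signless Laplacian, the center of the extremal star lies in the larger clique~\cite{DM}. This suggests the following question, in which $A$ is the adjacency matrix and $D$ is the diagonal matrix of degrees.

\begin{prob}
For $0<\theta<1/2$ and $2\le\kappa'<\delta$, which graphs in $\mathcal{A}_n^{\kappa',\delta}$ maximize the largest eigenvalue of $\theta D+(1-\theta)A$?
\end{prob}

\end{document}
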